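\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{\bf Exact results concerning black hole analogies\\
and the entropy of limit distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
How much of the entropy of a limit distribution is fixed by its width?
For every stability index $0<\alpha<2$ it is proved that, at fixed
width, the entropy of a stable law strictly decreases with its absolute
skewness, as that of a black hole decreases with its spin. The total
decrease is less than one bit, and this constant is optimal. The
monotonicity follows from a property of arbitrary distributions with a
logarithmic moment: their entropy at fixed width is superharmonic in the
complex scale parameter of an added stable variable. The same property
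gives a Susskind process along which the entropy rises monotonically to
a sharp holographic bound. An analogue of the area theorem is proved for
$\alpha\le1/2$.
\end{abstract}

\maketitle

Since the work of Bekenstein and Hawking \cite{BH} the entropy of a
black hole (BH) has been known to obey a few simple rules. It depends
only on the mass, the charge and the angular momentum. At fixed mass it
is largest without rotation and falls monotonically as the spin
approaches its extremal value. It bounds the entropy of a system that
can collapse to form the BH \cite{holo}. Finally, the horizon area
produced by a merger is at least the sum of the initial areas
\cite{area}.

Hegyi \cite{Hegyi} proposed that the stable laws, which are the limits
in the central limit theorem (CLT), obey similar rules. He argued that
the entropy of a limit law is represented by its width. By analogy with
the Susskind process he also argued that a limit law has more entropy
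than its components at equal width, so that width bounds entropy. The
argument is heuristic, the width of a general heavy-tailed law is not
defined, and the skewness of the limit laws is not considered.

For the Gaussian limit, convergence and monotonicity of the entropy are
theorems \cite{Barron,ABBN}. For the other stable limits, convergence in
relative entropy was proved by Bobkov, Chistyakov and G\"otze \cite{BCG}
in the non-extremal case, and rates were obtained in
\cite{Toscani,CCWX}. Maximum entropy properties have proved harder.
Johnson \cite{Johnson} showed that a non-Gaussian symmetric stable law
does not maximize entropy in its domain of normal attraction. It does so
under a constraint defined through the logarithm of its own density
\cite{Fahs}. I know of no earlier theorem ordering the entropies of
stable laws of different skewness. One obstacle is that their densities
are almost never elementary.

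Here this ordering is determined for all $\alpha$
(Theorems 1 and 4), by means of a general superharmonicity principle
(Theorem 2). The principle also gives a rigorous Susskind process
(Theorem 3) and enters the proof of an area theorem (Theorem 5). Black
holes only suggest the statements. All the proofs are probabilistic or
analytic.

We need a width that does not require a variance. \emph{Throughout, all
random variables are real and satisfy $\E\ln(1+|X|)<\infty$, and
variables that are added or multiplied are independent.} A prime on a
variable denotes an independent copy. For $X$ with density $f$ put
\begin{equation}
 S(X)=-\int f\ln f\,dx,\qquad
 \ln W(X)=\E\ln|X-X'|,\qquad
 \Sigma(X)=S(X)-\ln W(X).
\end{equation}
The width $W$ is the geometric mean distance between two samples. The
quantity $\Sigma$ is unchanged by invertible affine maps, so it is the
\emph{entropy at fixed width}. Let $C$ be the Cauchy variable with
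density $1/[\pi(1+x^2)]$, and let $D$ denote relative entropy. Then
\begin{equation}\label{SD}
 S(X)=\E\ln[\pi(1+X^2)]-D(X\|C)<\infty .
\end{equation}
A bounded density has finite entropy. Finite entropy implies $W>0$: take
$a=f(x)$ and $b=-\frac12\ln|x-y|$ in $ab\le a\ln a+e^b$, and integrate
over $|x-y|<1$.

The width is determined by the modulus of the characteristic function
$\varphi_X$. For $r>0$ we have
$\frac12\ln(1+y^2/r^2)=\int_0^\infty e^{-r\xi}(1-\cos\xi y)\,d\xi/\xi$
and $\ln r=\int_0^\infty(e^{-\xi}-e^{-r\xi})\,d\xi/\xi$. Add these, put
$y=X-X'$, take expectations and let $r\downarrow0$. Monotone convergence
gives
\begin{equation}\label{W}
 \ln W(X)=\int_0^\infty\bigl(e^{-\xi}-|\varphi_X(\xi)|^2\bigr)
 \frac{d\xi}{\xi}.
\end{equation}

We shall also use that, if $Y$ has finite entropy, then for every $V$
\begin{equation}\label{cont}
 \lim_{\varepsilon\to0}\Sigma(Y+\varepsilon V)=\Sigma(Y).
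\end{equation}
Indeed, $S(Y+\varepsilon V)\ge S(Y)$. The matching upper limit follows
from (\ref{SD}), dominated convergence and the weak lower semicontinuity
of $D$. By (\ref{W}) the change in $\ln W$ is
$\int_0^\infty|\varphi_Y(\xi)|^2(1-|\varphi_V(\varepsilon\xi)|^2)\,d\xi/\xi$.
The part with $\xi<1$ is at most
$\int_0^{|\varepsilon|}(1-|\varphi_V|^2)\,d\xi/\xi$, which tends to zero.
The rest tends to zero by dominated convergence, since $W(Y)>0$.

Every nondegenerate non-Gaussian limit law is an affine image of a
variable $Z_{\alpha,\beta}$ with index $0<\alpha<2$ and skewness
$-1\le\beta\le1$ \cite{Zol}. For $\xi>0$ its characteristic function is
\begin{equation}\label{stable}
 \exp\Bigl[-\xi^\alpha\Bigl(1-i\beta\tan\frac{\pi\alpha}2\Bigr)\Bigr]
 \quad(\alpha\ne1),\qquad
 \exp\Bigl[-\xi\Bigl(1+\frac{2i\beta}{\pi}\ln\xi\Bigr)\Bigr]
 \quad(\alpha=1).
\end{equation}
The laws with $|\beta|=1$ are called extremal. The modulus of
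(\ref{stable}) does not involve $\beta$, and (\ref{W}) gives
$W(Z_{\alpha,\beta})=2^{1/\alpha}e^{\gamma(1/\alpha-1)}$, where $\gamma$
is Euler's constant. For stable laws, therefore, fixing $W$ is the same
as fixing the usual scale parameter. The entropy of such a law is
\begin{equation}
 S=\ln W+s(\alpha,\beta),\qquad
 s(\alpha,\beta):=\Sigma(Z_{\alpha,\beta})=s(\alpha,-\beta).
\end{equation}

The no-hair theorem says that a BH remembers very little about the
matter that formed it. Besides location and width, a limit law of index
$\alpha$ remembers only $\beta$. Our first result limits how much entropy
this parameter can remove.

\medskip\noindent
{\bf Theorem 1.} {\it For $0<\alpha<2$ and $|\beta|\le1$,
\[
 s(\alpha,0)-s(\alpha,\beta)<\ln2 .
\]
The constant is optimal: for $\alpha<1$ the difference
$s(\alpha,0)-s(\alpha,1)$ is at least
$\ln2+\alpha^{-1}\ln\cos(\pi\alpha/2)$, which tends to $\ln2$ as
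$\alpha\to0$.}

\medskip\noindent
{\it Proof.} For any $X$ and any $L>0$,
\begin{equation}\label{DLL}
 \Prob(|X+X'|\le L/2)\le\Prob(|X-X'|\le L).
\end{equation}
This is a symmetrization inequality of Dong, Li and Li \cite{DLL}; see
also \cite{LM}. We recall a proof by the method of Alon and Yuster
\cite{AY}. Put
$K(x,y)={\bf1}_{|x-y|\le L}-{\bf1}_{|x+y|\le L/2}$. Let $\mu$ minimize
$\iint K\,d\mu\,d\mu$ among the probability measures on a given finite
set, and suppose that the minimum is negative. By the Lagrange condition,
$\int K(x,y)\,\mu(dy)$ equals this minimum at every support point $x$.
Choose a support point $x$ maximizing $\mu[x-L,x+L]$. The interval
$[-x-L/2,-x+L/2]$ then has strictly larger mass. It thus contains a
support point $y$, and it lies inside $[y-L,y+L]$. This contradicts the
choice of $x$. Hence the quadratic form is nonnegative on finitely
supported laws. Apply this to the empirical law of $n$ copies of $X$,
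take expectations and let $n\to\infty$ to get (\ref{DLL}).

Now let $Z=Z_{\alpha,\beta}$. Let $u$ and $v$ be the continuous densities
of $U=Z+Z'$ and $V=(Z-Z')/2$. Applied to translates of $Z$, inequality
(\ref{DLL}) says that $U$ falls in any interval of length $L$ with
probability at most $\Prob(|V|\le L/2)$. Stable laws are unimodal
\cite{Yam}, so for $r>0$ the set $\{u>r\}$ is empty or an interval of
some finite length $L$. In either case
\begin{equation}\label{maj}
 \int(u-r)_+\,dx\le\int(v-r)_+\,dx ,
\end{equation}
because in the second case the left side is at most
$\Prob(|V|\le L/2)-rL$. Fourier inversion gives
$\sup u\le\frac1{2\pi}\int|\varphi_Z|^2=v(0)/2$. Hence (\ref{maj}) is
strict for $v(0)/2<r<v(0)$. For $y>0$,
\[
 y\ln y-y=\int_0^\infty\bigl[(y-r)_+-y\,{\bf1}_{r<1}\bigr]\frac{dr}r ,
\]
and the integral of the absolute value is at most $y(1+|\ln y|)$. So
Fubini's theorem and (\ref{maj}) give $S(U)>S(V)=S(Z-Z')-\ln2$. By
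(\ref{stable}), $U$ is a translate of $2^{1/\alpha}Z_{\alpha,\beta}$ and
$Z-Z'$ has the law of $2^{1/\alpha}Z_{\alpha,0}$. This proves the
inequality.

For $\alpha<1$ the variable $T=\cos(\pi\alpha/2)^{1/\alpha}Z_{\alpha,1}$
is positive, with Laplace transform $e^{-\lambda^\alpha}$. Therefore $CT$
has the law of $Z_{\alpha,0}$. Conditioning on $C$ does not increase
entropy, and $\E\ln|C|=0$. Thus
\[
 S(Z_{\alpha,0})=\ln2+S(|C|\,T)\ge\ln2+S(T)
 =\ln2+\alpha^{-1}\ln\cos(\pi\alpha/2)+S(Z_{\alpha,1}).
\]
The two laws have the same width, which gives the last assertion.\eop

The BH analogy suggests that the difference in Theorem 1 should be
positive and should grow with $|\beta|$. This cannot follow from a
comparison like (\ref{maj}). By Plancherel's theorem, $\int f^2$ is the
same for all $\beta$, so the skewed densities are not more concentrated
than the symmetric one in that sense. We use instead an inequality that
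bounds an area by a boundary length. It is the Fourier form of Carleman's
isoperimetric inequality \cite{Carleman}, and we give the classical proof
by factorization.

\medskip\noindent
{\bf Lemma (Carleman).} {\it Let $a\not\equiv0$ be continuous and
integrable on $(0,\infty)$. Suppose that
$A(x)=\frac1\pi\int_0^\infty e^{-ix\xi}a(\xi)\,d\xi$ is integrable. Then
\begin{equation}\label{Carl}
 \Bigl(\int|A|\,dx\Bigr)^2\ge4\int_0^\infty|a(\xi)|^2\frac{d\xi}\xi .
\end{equation}
Equality requires $a(\xi)=\kappa\,\xi e^{-\lambda\xi}$ for some complex
constants $\kappa,\lambda$.}

\medskip\noindent
{\it Proof.} The function $A$ is integrable and has its spectrum in a
half-line, so it belongs to the Hardy space $H^1$ of the lower
half-plane. By the Riesz factorization theorem \cite{Duren},
$A=B_1B_2$ with $B_j\in H^2$ and $|B_j|^2=|A|$ on the real line. Write
$B_j=\pi^{-1/2}\int_0^\infty e^{-ix\xi}b_j\,d\xi$. Then
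$2\int|b_j|^2=\int|A|$ and $a(\xi)=\int_0^\xi b_1(p)b_2(\xi-p)\,dp$. The
Cauchy--Schwarz inequality gives
$|a(\xi)|^2/\xi\le\int_0^\xi|b_1(p)b_2(\xi-p)|^2dp$. Integration over
$\xi$ yields (\ref{Carl}).

In case of equality, $b_1(p)b_2(q)=m(p+q)$ almost everywhere, where
$m(\xi)=a(\xi)/\xi$. By continuity,
$m(p+q)m(p'+q')=m(p+q')m(p'+q)$ for all positive arguments. In
particular $m(2p)m(2p')=m(p+p')^2$. A zero of $m$ at $\xi$ would force
$m=0$ on $(\xi/2,\infty)$, and by iteration everywhere. So $m$ has a
continuous logarithm, which is midpoint affine and hence affine.\eop

As in the analytic theory of stable densities \cite{Zol}, we combine
scale and skewness into one complex number. Put
\[
 \Omega_\alpha=\{z\ne0:|\arg z|<\vartheta_\alpha\},\qquad
 \vartheta_\alpha=\frac\pi2\min(\alpha,2-\alpha).
\]
For $z\in\Omega_\alpha$ let $Z_z$ have the characteristic function
$e^{-z\xi^\alpha}$ for $\xi>0$. If $\alpha\ne1$, this is
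$(\re z)^{1/\alpha}Z_{\alpha,\beta}$ with
$|\beta|=\tan|\arg z|/\tan\vartheta_\alpha<1$. If $\alpha=1$, it is
$(\re z)\,C-\operatorname{Im}z$. Below, a Cauchy variable means any
nonconstant affine image of $C$.

\medskip\noindent
{\bf Theorem 2.} {\it For every $X$ and every $0<\alpha<2$, the function
$z\mapsto\Sigma(X+Z_z)$ is smooth and superharmonic on $\Omega_\alpha$.
Its Laplacian is strictly negative everywhere, unless $\alpha=1$ and $X$
is constant or Cauchy.}

\medskip\noindent
{\it Proof.} The density of $X+Z_z$ is $f(x,z)=\re F(x,z)$, where
\[
 F(x,z)=\frac1\pi\int_0^\infty e^{-ix\xi}\varphi_X(\xi)\,
 e^{-z\xi^\alpha}d\xi .
\]
For fixed $x$, the function $F$ is holomorphic in $z$. Hence $f$ is
harmonic and nonnegative on $\Omega_\alpha$. It is positive for real $z$,
because symmetric stable densities are positive, and so it is positive on
all of $\Omega_\alpha$.

Fix $z_0\in\Omega_\alpha$ and put $f_0=f(\cdot,z_0)$. Harnack's
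inequality and the derivative estimates for harmonic functions give, for
$z$ near $z_0$,
\begin{equation}\label{Har}
 c^{-1}f_0(x)\le f(x,z)\le cf_0(x),\qquad
 |\partial_z^jF(x,z)|\le c_jf_0(x)\quad(j\ge1).
\end{equation}
The neighborhood and the constants do not depend on $x$. The density
$f_0$ is bounded and has a logarithmic moment, so $f_0\ln f_0$ is
integrable. We may therefore differentiate $-\int f\ln f$ under the
integral sign any number of times.

Let $\Delta$ and $\nabla$ act on $z$, and put $A=\partial_zF$. Since
$\Delta f=0$ and $|\nabla f|=|A|$,
\begin{equation}\label{DS}
 \Delta S(X+Z_z)=-\int\frac{|A|^2}{f}\,dx
 \le-\Bigl(\int|A|\,dx\Bigr)^2 .
\end{equation}
The last step is the Cauchy--Schwarz inequality with $\int f=1$. By
(\ref{Har}), $A$ is integrable. It has the form required in the Lemma,
with $a(\xi)=-\xi^\alpha\varphi_X(\xi)e^{-z\xi^\alpha}$. On the other
hand, (\ref{W}) gives
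\begin{equation}\label{DW}
 \Delta\ln W(X+Z_z)
 =-4\int_0^\infty\xi^{2\alpha-1}|\varphi_X|^2e^{-2\xi^\alpha\re z}\,d\xi
 =-4\int_0^\infty|a|^2\frac{d\xi}\xi .
\end{equation}
Subtracting (\ref{DW}) from (\ref{DS}) and using (\ref{Carl}), we obtain
$\Delta\Sigma\le0$.

Equality at a point requires
$-\xi^{\alpha-1}\varphi_X(\xi)e^{-z\xi^\alpha}=\kappa e^{-\lambda\xi}$
with $\kappa\ne0$. Letting $\xi\to0$ shows that $\alpha=1$ and
$\kappa=-1$. Then $\varphi_X(\xi)=e^{-(\lambda-z)\xi}$ for $\xi>0$, so
$X$ is constant or Cauchy.\eop

In the Susskind process the entropy of a system grows until it reaches
that of a BH, and the holographic bound is read off from the final state.
The case $\alpha=1$ of Theorem 2 supplies such a process for every
distribution.

\medskip\noindent
{\bf Theorem 3.} {\it Let $X$ be neither constant nor Cauchy. Then
$\Sigma(X+tC)$ is strictly increasing and strictly concave in $t>0$, and
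it tends to $\Sigma(C)=\ln2\pi$ as $t\to\infty$. If $X$ has finite
entropy, it tends to $\Sigma(X)$ as $t\to0$, and consequently
\begin{equation}\label{HLS}
 S(X)<\ln\bigl(2\pi W(X)\bigr).
\end{equation}}

\noindent
{\it Proof.} For $\alpha=1$ the imaginary part of $z$ only translates
$X+Z_z$. The Laplacian in Theorem 2 is therefore the second derivative in
$t=\re z$, which proves strict concavity. Since
$\Sigma(X+tC)=\Sigma(C+X/t)$, both limits follow from (\ref{cont}). The
value $\ln2\pi$ comes from $S(C)=\ln4\pi$ and $W(C)=2$. A strictly
concave function with a finite limit at infinity is strictly
increasing.\eop

The endpoint inequality (\ref{HLS}) is known. It is the sharp logarithmic
Hardy--Littlewood--Sobolev inequality on the line, due to Carlen and Loss
\cite{CL} and to Beckner \cite{Beck}. In the plane, Carlen, Carrillo and
Loss \cite{CCL} proved that inequality by monotonicity along a nonlinear
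diffusion. What Theorem 3 adds is monotonicity and concavity under plain
convolution, which is the operation considered in \cite{Hegyi}.

It also decides, for the width $W$, when a limit law dominates its
components.

\medskip\noindent
{\bf Corollary 1.} {\it Let $Z$ be nondegenerate and stable, possibly
Gaussian. The inequality $\Sigma(X)\le\Sigma(Z)$ holds for all $X$ of
finite entropy in the domain of attraction of $Z$ if and only if $Z$ is
Cauchy.}

\medskip\noindent
{\it Proof.} If $Z$ is Cauchy, use (\ref{HLS}). Otherwise
$\Sigma(Z)<\ln2\pi$. Let $C_L$ be $C$ conditioned on $|C|\le L$. By
dominated convergence $\Sigma(C_L)\to\ln2\pi$ as $L\to\infty$. By
(\ref{cont}), $X=C_L+\varepsilon Z$ then satisfies $\Sigma(X)>\Sigma(Z)$
for large $L$ and small $\varepsilon>0$. This $X$ is attracted to $Z$.
For $\alpha<2$ the sum of $n$ copies of $C_L$ is of order
$\sqrt n=o(n^{1/\alpha})$, and for $\alpha=2$ the variance of $X$ is
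finite.\eop

We can now prove the maximum entropy property that holds for every index.
A Kerr BH of mass $M$ has entropy $2\pi M^2(1+\sqrt{1-j^2})$ in Planck
units, where $j\in[-1,1]$ is its dimensionless spin. The skewness behaves
like $j$.

\medskip\noindent
{\bf Theorem 4.} {\it For every $0<\alpha<2$, the function
$s(\alpha,\beta)$ is continuous and strictly decreasing in
$|\beta|\in[0,1]$. Thus, among stable laws of given index and width, the
symmetric law has the largest entropy and the extremal laws have the
smallest. For $\beta\ne0$,
\begin{equation}\label{main}
 0<S(Z_{\alpha,0})-S(Z_{\alpha,\beta})<\ln2 .
\end{equation}}

\noindent
{\it Proof.} Let $\alpha\ne1$ and take $X=0$ in Theorem 2. For $r>0$ the
variable $Z_{rz}$ has the law of $r^{1/\alpha}Z_z$, so $\Sigma(Z_z)$
depends only on $\vartheta=\arg z$. It is even in $\vartheta$, because
$Z_{\bar z}$ has the law of $-Z_z$. Its Laplacian is
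$|z|^{-2}\partial_\vartheta^2\Sigma$, and this is negative. An even,
strictly concave function is strictly decreasing in $|\vartheta|$. This
proves the claim for $|\beta|<1$. The variable
$Z_{\alpha,1}+\varepsilon Z_{\alpha,0}$ is a multiple of
$Z_{\alpha,\beta}$ with $\beta=1/(1+\varepsilon^\alpha)$. Hence
(\ref{cont}) gives continuity at $\beta=1$, and strict monotonicity
extends to the endpoint.

For $\alpha=1$, formula (\ref{stable}) shows that $Z_{1,1}+tC$ is an
affine image of $Z_{1,\beta}$ with $\beta=1/(1+t)$. The claim, including
both endpoints, is then Theorem 3 with $X=Z_{1,1}$. The upper bound in
(\ref{main}) is Theorem 1.\eop

Equivalently, the difference of two independent copies of a skewed stable
variable has more entropy than their sum, by less than one bit. For
general distributions the entropies of the sum and the difference can be
arbitrarily far apart \cite{ALM}. Theorem 4 also describes the outcome of
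aggregation.

\medskip\noindent
{\bf Corollary 2.} {\it Let $X_1,X_2,\dots$ be independent copies of a
variable of finite entropy attracted to $Z_{\alpha,\beta}$, where
$0<\alpha<2$ and $|\beta|<1$. Then
$\Sigma(X_1+\dots+X_n)\to s(\alpha,\beta)$. The limit lies within one bit
of $s(\alpha,0)$, and together with $\alpha$ it determines $|\beta|$.}

\medskip\noindent
{\it Proof.} Let $Z=Z_{\alpha,\beta}$ have density $\psi$, and let $Y_n$
be the normalized sums converging to $Z$. Under these hypotheses
$D(Y_n\|Z)\to0$, by Theorem 1.1 and Corollary 2.5 of \cite{BCG}.

Suppose in general that $D(\mu_n\|\mu)\to0$ and that
$e^{\varepsilon|G|}$ is $\mu$-integrable for some $\varepsilon>0$. The
Gibbs inequality gives
$r\int G\,d\mu_n\le D(\mu_n\|\mu)+\ln\int e^{rG}d\mu$ for
$|r|\le\varepsilon$. Letting $n\to\infty$ and then $r\to0$ from either
side shows that $\int G\,d\mu_n\to\int G\,d\mu$.

Since $\psi(x)\le c(1+|x|)^{-1-\alpha}$, this applies to $G=\ln\psi(x)$
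and, for the product laws, to $G=\ln|x-y|$. Hence
$S(Y_n)=-\E\ln\psi(Y_n)-D(Y_n\|Z)\to S(Z)$ and $W(Y_n)\to W(Z)$. The rest
follows from Theorem 4.\eop

It remains to consider mergers. For stable variables of index $\alpha$
put $N=e^{\alpha S}$. Adding $n$ independent copies multiplies $N$ by
$n$. So $N$ counts aggregated degrees of freedom, which is the role that
\cite{Hegyi} compares with that of the horizon area. For $\alpha=2$ it is
proportional to Shannon's entropy power. When the summands have different
skewness, $N$ is no longer additive, and for small index it obeys the
analogue of Hawking's area theorem.

\medskip\noindent
{\bf Theorem 5.} {\it Let $X$ and $Y$ be independent nondegenerate stable
variables of the same index $\alpha\le1/2$. Then
\begin{equation}\label{EPI}
 e^{\alpha S(X+Y)}\ge e^{\alpha S(X)}+e^{\alpha S(Y)},
\end{equation}
with equality if and only if they have the same skewness.}

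\medskip\noindent
{\it Proof.} Use the notation of the proof of Theorem 2 with
$\varphi_X\equiv1$, and pass to the coordinate
$w=\ln z=\ln|z|+i\vartheta$. By scaling,
$S(Z_z)=\alpha^{-1}\ln|z|+k(\vartheta)$ with $k$ even. Now put
$A=\partial_wF$ and $q=|A|^2/f$. The identity in (\ref{DS}) becomes
\[
 -k''=I:=\int q\,dx .
\]
In particular $I$ is an even function of $\vartheta$ alone. At $z=1$,
Theorem 2 and (\ref{DW}) give
\begin{equation}\label{I0}
 I(0)>4\int_0^\infty\xi^{2\alpha-1}e^{-2\xi^\alpha}d\xi=\frac1\alpha .
\end{equation}

Put $B=2\partial_wA-A^2/f$. Since $A$ is holomorphic and
$\partial_wf=A/2$, direct differentiation gives
\[
 2\partial_wq=\frac{\bar AB}{f},\qquad
 \Delta_wq=\frac{|B|^2}{f}+\frac{|A|^4}{f^3}.
\]
The bounds (\ref{Har}) allow us to integrate these identities over $x$.
The Cauchy--Schwarz inequality gives $(I')^2\le I\int|B|^2/f$ and
$\int|A|^4/f^3\ge I^2$. Hence $I''\ge(I')^2/I+I^2$, that is,
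\begin{equation}\label{Liou}
 (\ln I)''\ge I .
\end{equation}

Define $R=(\ln I)'+2\alpha k'$ and $Q=\alpha I-1-\alpha^2(k')^2$. Then
\[
 R'=(\ln I)''-2\alpha I\ge(1-2\alpha)I\ge0,\qquad Q'=\alpha IR .
\]
By evenness $R(0)=0$, so $R\ge0$ for $\vartheta\ge0$. As $Q$ is even,
$Q\ge Q(0)$ everywhere, and $Q(0)>0$ by (\ref{I0}).

Finally $N(Z_z)=|z|\,n(\vartheta)$ with $n=e^{\alpha k}$. The Hessian of
this function of $z$ has the eigenvalue $0$ in the radial direction and
the eigenvalue $(n''+n)/|z|=-nQ/|z|<0$ in the angular direction. Thus $N$
is strictly concave on the segment $\{\re z=1\}\cap\Omega_\alpha$. By
Theorem 4 it is continuous up to the ends of the segment, which represent
the extremal laws. Since $N$ is homogeneous of degree one,
\[
 N(Z_{z_1+z_2})\ge N(Z_{z_1})+N(Z_{z_2})
\]
for all nonzero $z_1,z_2$ in the closed sector, with equality only if
$\arg z_1=\arg z_2$. Up to translations, $X$, $Y$ and $X+Y$ have the form
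$Z_{z_1}$, $Z_{z_2}$ and $Z_{z_1+z_2}$. The argument of $z$ determines
the skewness, and the theorem follows.\eop

We have seen that the width does represent the entropy of a limit law of
given index, with an error of less than one bit, and that the error is a
strictly monotone function of the absolute skewness. The Susskind
argument becomes a theorem when the width is $W$ and the final state is
the Cauchy law. Some questions remain. The proof of Theorem 5 uses
$\alpha\le1/2$ in the step from (\ref{Liou}) to $R'\ge0$, and I have not
been able to decide (\ref{EPI}) for $1/2<\alpha<2$. The method relies on
Hardy spaces and is confined to one dimension. It says nothing about the
discrete limit laws that \cite{Hegyi} associates with the quantization of
BH entropy. Whether the correspondence has a gravitational origin is also
left open, but its probabilistic side can now be compared with BH
thermodynamics through exact inequalities.

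\end{document}
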